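\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\A}{\mathsf A}
\newcommand{\G}{\mathsf G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the three-arm bound in critical FPP]
{A short proof of the three-arm bound on geodesic length in 2D critical
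first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
First-passage percolation on the square lattice is called critical when each
edge has weight zero with probability $\frac12$. Bates, Harper, Shen, and
Sorensen bounded the length of the shortest geodesic from the origin to
distance $R$ in terms of the three-arm probability $\pi_3(R)$. Their bound is
$CR^2\pi_3(R)$ in mean for Bernoulli weights, and $R^{2+\eps}\pi_3(R)$ with high
probability for weights whose distribution is suitably regular near zero. We give
one short argument that proves both results, as well as their set-to-set
estimate. It yields the bound $CR^2\pi_3(R)$ in every $L^m$ and for every
critical distribution. A parity argument takes the place of the topological
construction of a special geodesic, and the nonzero edges on a geodesic are
counted by resetting one weight to zero.
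\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Critical first-passage percolation (FPP)}

Give the nearest-neighbor edges of $\Z^2$ independent weights $t_e$ with a common
distribution function $F$, and suppose that
\begin{equation}\label{critical}
F(0^-)=0\qquad\text{and}\qquad F(0)=\tfrac12 .
\end{equation}
All paths below are self-avoiding. The \emph{length} $|\gamma|$ of a path is its
number of edges, and its \emph{passage time} is $T(\gamma)=\sum_{e\in\gamma}t_e$.
A \emph{geodesic} between finite sets $\cA,\cB\subset\Z^2$ is a path that
minimizes $T$ among all paths from $\cA$ to $\cB$. Geodesics exist almost surely
\cite{WR}, and we write $\cN_{\cA,\cB}$ for the least length of one. With
$B_R(x)=\{y\in\Z^2:\|y-x\|_\infty\le R\}$,
$\partial B_R(x)=B_R(x)\setminus B_{R-1}(x)$, and $B_R=B_R(0)$, we abbreviate
$\cN_R=\cN_{\{0\},\partial B_R}$. Distances are always measured in
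$\|\cdot\|_\infty$.

Call $e$ \emph{open} if $t_e=0$ and \emph{closed} otherwise. By
\eqref{critical}, the open edges form a critical bond percolation. Geodesics
travel through its fractal clusters at no cost, which led Kesten \cite{Kes86} to
ask whether their length is superlinear. Damron and Tang \cite{DT} proved that it
is. Upper bounds came later, from Bates, Harper, Shen, and Sorensen \cite{BHSS}.

Those bounds involve the \emph{three-arm probability} $\pi_3(R)$. This is the
probability that disjoint open paths join $(0,0)$ and $(1,0)$ to $\partial B_R$,
while a closed dual path joins one of $(\frac12,\pm\frac12)$ to a dual vertex
adjacent to $\partial B_R$. On the triangular lattice the analogous probability is
$R^{-2/3+o(1)}$ \cite{SW}, so $R^2\pi_3(R)$ should be thought of as $R^{4/3}$. In
the next statement, $F^{-1}$ is the quantile function and $p_r$ is the
near-critical parameter at scale $r$; both are defined in
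Section~\ref{sec:corr}.

\begin{known}[{\cite[Thms.~1.1, 1.2, 1.4]{BHSS}}]\label{thm:old}
Assume \eqref{critical}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the weights are $\{0,1\}$-valued, then $\E[\cN_R]\le CR^2\pi_3(R)$ for
all $R\ge1$.
\item If the weights are $\{0,1\}$-valued, then the set-to-set estimate
\eqref{eq:sets} below holds.
\item Suppose that for some integer $b\ge2$, either
\[
\limsup_{n\to\infty}\frac{F^{-1}(p_{b^{n+1}})}{F^{-1}(p_{b^n})}<1
\qquad\text{or}\qquad
\liminf_{n\to\infty}\frac{F^{-1}(p_{b^{2n}})}{F^{-1}(p_{b^n})}>0 .
\]
Then for each $\eps>0$ there are $C,c,s>0$ such that
\[
\P\big(\cN_R\ge\theta R^{2+\eps}\pi_3(R)\big)\le Ce^{-c(\log(\theta R))^s}
\quad\text{for all }\theta\ge1,\ R\ge1 .
\]
\end{enumerate}
\end{known}

\subsection{Main results for general edge-weights}

Our purpose is to give a short proof of Theorem~\ref{thm:old}. The proof never
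looks at the shape of $F$, and so it establishes the following stronger
statements.

\begin{theorem}[General weights, point-to-box]\label{thm:box}
Assume \eqref{critical}. For every $m\ge1$ there is a constant $C_m$ such that
\begin{equation}\label{eq:box}
\E[\cN_R^m]\le C_m\big(R^2\pi_3(R)\big)^m\quad\text{for all }R\ge1 .
\end{equation}
\end{theorem}

\begin{theorem}[General weights, set-to-set]\label{thm:sets}
Assume \eqref{critical}. There are $C,c>0$ such that, whenever
$\cA,\cB\subset\Z^2$ are finite connected sets at distance $R\ge1$,
\begin{equation}\label{eq:sets}
\P\big(\cN_{\cA,\cB}\ge\theta R^2\pi_3(R)\big)\le C(|\cA|+|\cB|)^3\theta^{-c}
\quad\text{for all }\theta>0 .
\end{equation}
\end{theorem}

Parts (a) and (b) of Theorem~\ref{thm:old} are special cases. For part (c), take
$m\ge\max\{1,1/\eps\}$ in \eqref{eq:box} and apply Markov's inequality:
\[
\P\big(\cN_R\ge\theta R^{2+\eps}\pi_3(R)\big)\le C_m(\theta R^\eps)^{-m}
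\le C_me^{-\log(\theta R)} .
\]
Thus (c) holds with $c=s=1$, and its hypothesis on $F$ can be dropped. This
answers the first open problem in \cite{BHSS}.

\subsection{Idea of the proof and organization of the paper}

Let $\kappa(\gamma)$ be one plus the number of closed edges of a path $\gamma$.
Call an open edge a \emph{bridge} if no other open path joins its endpoints. Write
$\pi_4$ for the alternating four-arm probability. The proof has three steps.

In Section~\ref{sec:top} we show that any path can be rerouted, at no extra cost,
so that each of its vertices has three arms. The arms extend as far as the nearest
closed edge of the original path, or as far as an L-shaped curve joining its
endpoints. Similarly, each bridge on a path has four arms that extend to the
nearest closed edge or endpoint.

In Section~\ref{sec:arms} we count vertices with such arms, simultaneously for all
positions of the closed edges. Up to random factors with bounded moments, every
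path $\gamma$ in $B_n$ can be rerouted to have length at most
$\kappa(\gamma)\,n^2\pi_3(n)$, and it contains at most
$\kappa(\gamma)^{1-a}n^2\pi_4(n)$ bridges. Here $a>0$ is a constant.

In Section~\ref{sec:general} we show that $\kappa$ is of order one for the part of
a geodesic at scale $n$. A known bound on passage times leaves room for only a few
edges of large weight. An edge of small positive weight becomes a bridge on the
\emph{same} geodesic when its weight is reset to zero. Small weights have
probability about $1/(n^2\pi_4(n))$, so the bound on bridges gives an inequality
of the form $\E[\kappa]\lesssim1+\E[\kappa^{1-a}]$. Since $a>0$, this bounds
$\E[\kappa]$. The theorems follow by summing over scales.

\subsection{Related literature and methods}

Three-arm bounds on length originate with the lowest open crossing of a box, whose
moments were found by Morrow and Zhang \cite{MZ}. Damron, Hanson, and Sosoe
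\cite{DHS2} obtained radial and point-to-point versions by means of nested open
circuits. In \cite{BHSS} that construction is extended to FPP, which takes three
sections of plane topology. The resulting geodesic is analyzed in twelve cases for
Bernoulli weights. General weights are handled by a second argument, which uses
arms with defects and counts closed edges separately under each of the two
hypotheses of Theorem~\ref{thm:old}(c). None of these steps is needed here.

Several of our ideas have earlier sources. From \cite{BHSS} we take the plan of
bounding first the number of closed edges at each scale and then the length.
Comparing a geodesic with near-critical crossings, and relating its closed edges
to four-arm events, goes back to Damron, Lam, and Wang \cite{DLW} and to
\cite{DT}. The frames in Section~\ref{sec:frames} are a variant of the nine
rectangles used in \cite{DT,BHSS}, and the confinement step in the proof of
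Theorem~\ref{thm:sets} is as in \cite{DHS2,BHSS}. Lemma~\ref{lem:moments} is a
moment bound of a familiar type \cite{Ngu,MZ,Kiss}. Adding face boundaries modulo
two is classical graph theory, and changing weights along a geodesic is a common
device in FPP; see for instance \cite{BK,DHJLS}. What we believe to be new is the
way these tools are used in Lemma~\ref{lem:reroute} and
Propositions~\ref{prop:paths} and~\ref{prop:reset}.

Apart from existence of geodesics and the Russo--Seymour--Welsh (RSW) theorem, we
quote only the displays \eqref{qm}, \eqref{lower}, \eqref{scaling}, and
\eqref{dt}. Each of these is also an outside input to \cite{BHSS}. No result
proved in \cite{BHSS} is used.

\subsection{Open problems}

We do not expect $R^2\pi_3(R)$ to be the true order of $\cN_R$. The following
questions from \cite{BHSS} are not settled here.
\begin{enumerate}
\item The shortest open crossing of $B_R$ beats $R^2\pi_3(R)$ by a power of $R$
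\cite{DHS3}. Does $\cN_R$ do so as well?
\item Does $\cN_R$ have a growth exponent, and is it the same for all $F$
satisfying \eqref{critical}?
\end{enumerate}

\section{Topological preliminaries: rerouting by parity}\label{sec:top}

\subsection{Terminology}

We identify dual vertices with \emph{faces}, the unit squares of the lattice. A
\emph{closed dual path} is then a sequence of one or more faces in which
consecutive faces share a closed edge.

For $x\in\Z^2$ and integers $1\le r<n$, consider the annulus
$\{z\in\mathbb R^2:r\le\|z-x\|_\infty\le n\}$. An \emph{open arm} is an open path
in the annulus that touches both boundary squares. A \emph{closed arm} is a closed
dual path whose faces lie in the annulus and that touches both boundary squares.
We use two events:
\begin{itemize}
\item $\A_3(x;r,n)$: there are two vertex-disjoint open arms and a closed arm.
\item $\A_4(x;r,n)$: there are two open arms that are not joined by an open path
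in the annulus. By duality, this is the alternating four-arm event.
\end{itemize}
When $r\ge n$, both are the sure event. Write $\A_k(x;n)=\A_k(x;1,n)$. These events
depend only on the edges in the annulus, and shortening the arms shows that
\begin{equation}\label{nested}
\A_k(x;r,n)\subseteq\A_k(y;r',n')\quad\text{if }B_r(x)\subseteq B_{r'}(y)
\text{ and }B_{n'}(y)\subseteq B_n(x).
\end{equation}

\subsection{Constructing the rerouted path}

The next lemma is deterministic.

\begin{lemma}\label{lem:reroute}
Let $\gamma$ and $\sigma$ be paths in $B_n$ from $x$ to $y$. Let $S$ consist of
$x$, $y$, and the endpoints of the closed edges of $\gamma$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a path $\tilde\gamma$ in $B_n$ from $x$ to $y$ such that
$T(\tilde\gamma)\le T(\gamma)$, and $\A_3(v;\dist(v,S\cup\sigma))$ occurs for every
vertex $v$ of $\tilde\gamma$.
\item If $v$ is an endpoint of a bridge that belongs to $\gamma$, then
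$\A_4(v;\dist(v,S))$ occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $x\ne y$.

\smallskip\noindent Part (a):
For a finite set $H$ of faces, let $\partial H$ be the set of edges that border
exactly one face of $H$. Every vertex has even degree in $\partial H$. Every vertex
also has even degree in the symmetric difference $\gamma\triangle\sigma$, which is
therefore an edge-disjoint union of circuits in $B_n$. Let $H$ be the set of faces
enclosed by an odd number of these circuits, so that
$\gamma=\sigma\triangle\partial H$.

Let $W$ be the set of faces joined by a closed dual path to a face that borders an
edge of $\sigma$. Define
\[
\Gamma=\sigma\,\triangle\,\partial(H\cap W).
\]
This edge set lies in $B_n$, and its vertices of odd degree are exactly $x$ and
$y$. Hence it contains a path $\tilde\gamma$ from $x$ to $y$. Consider the two
faces that border an edge $e\in\Gamma$.
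\begin{itemize}
\item At least one is in $W$, because $e$ belongs to $\sigma$ or to
$\partial(H\cap W)$.
\item If exactly one is in $W$, then $e$ is open, by the definition of $W$.
\item If both are in $W$, then $\partial(H\cap W)$ and $\partial H$ agree at $e$,
so $e\in\sigma\triangle\partial H=\gamma$.
\end{itemize}
In particular, every closed edge of $\tilde\gamma$ belongs to $\gamma$, which
gives $T(\tilde\gamma)\le T(\gamma)$.

Now let $v$ be a vertex of $\tilde\gamma$ and put $\rho=\dist(v,S\cup\sigma)$.
There is nothing to prove unless $\rho\ge2$. Follow $\tilde\gamma$ from $v$ in
each direction until it first meets $\partial B_\rho(v)$, which it does because
$x,y\in S$. Each edge traversed has an endpoint outside $S$, so it is open. This
gives two disjoint open arms starting from $\partial B_1(v)$. Also, $v$ is a corner
of a face in $W$, and a closed dual path from that face to $\sigma$ contains a
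closed arm.

\smallskip\noindent Part (b):
Let $e$ be the bridge, and assume $\rho=\dist(v,S)\ge2$. Following $\gamma$ from
$v$ in each direction again gives two open arms from $\partial B_1(v)$ to
$\partial B_\rho(v)$. One is attached to $v$ by $e$, and the other by a different
open edge. The annulus does not contain $v$. So an open path in the annulus
between the two arms would connect the endpoints of $e$ without using $e$, which
is impossible.
\end{proof}

\section{Percolation estimates that hold for all paths}\label{sec:arms}

From now on $C,c$ are positive constants that may depend on $F$ and may vary
between occurrences, while $C_m$ may also depend on $m$. We write
$\|X\|_m=\E[|X|^m]^{1/m}$. This norm increases with $m$, so bounds claimed for all
$m\ge1$ need only be proved for large integers $m$.

\subsection{Known facts about arm events}

Let $\pi_k(r,n)=\P(\A_k(0;r,n))$ and $\pi_4(n)=\pi_4(1,n)$. Both $\pi_3(n)$ and
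$\pi_4(n)$ are nonincreasing in $n$. Quasi-multiplicativity (\cite{Kes87},
\cite[Prop.~17]{Nol}) states that for $k\in\{3,4\}$ and $1\le r\le n$,
\begin{equation}\label{qm}
c\,\frac{\pi_k(n)}{\pi_k(r)}\le\pi_k(r,n)\le C\,\frac{\pi_k(n)}{\pi_k(r)} .
\end{equation}
Moreover, there is $\delta\in(0,1)$ such that for $1\le r\le n$,
\begin{equation}\label{lower}
\pi_3(r,n)\ge c(r/n)^{1-\delta}\qquad\text{and}\qquad
\pi_4(r,n)\ge c(r/n)^{2-\delta}.
\end{equation}
The first bound is \cite[Lem.~3.1]{DHS1}. The second is the standard consequence
of Reimer's inequality and the five-arm exponent \cite[Thm.~24(3)]{Nol}. Put
$w_k(n)=n^2\pi_k(n)$. Then \eqref{qm} and \eqref{lower} give
\begin{equation}\label{growth}
w_3(r)\le C(r/n)^{1+\delta}w_3(n)\qquad\text{and}\qquad
w_4(r)\le C(r/n)^{\delta}w_4(n)
\end{equation}
for $1\le r\le n$, and by monotonicity of $\pi_k$ also for $n\le r\le2n$. Taking
$r=1$ shows that $w_k(n)\ge c$.

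\begin{lemma}\label{lem:moments}
For $k\in\{3,4\}$, $m\ge1$, and $1\le r\le n$,
\[
\Big\|\sum_{v\in B_n}\one_{\A_k(v;r)}\Big\|_m\le C_m(n/r)^2\,w_k(r).
\]
\end{lemma}

\begin{proof}
We drop the index $k$ and use induction on the integer $m$. For each $m$ it is
enough to treat $r=n$, since $B_n$ is covered by $C(n/r)^2$ translates of $B_r$.
The case $m=1$ follows from \eqref{qm}. For $m\ge2$ we must show that
\begin{equation}\label{tuples}
\sum_{v_1,\dots,v_m\in B_n}\P\Big(\bigcap_{i=1}^m\A(v_i;n)\Big)\le C_m\,w(n)^m .
\end{equation}
Tuples of diameter less than $2m$ contribute at most $C_mw(n)\le C_mw(n)^m$.

Any other tuple has diameter in $[2md,4md)$ for some $d\in\{1,2,4,\dots\}$ with
$d\le n/2$. Since the diameter exceeds $2d(m-1)$, the indices split into nonempty
sets $I$ and $J$ with $\|v_i-v_j\|_\infty>2d$ for all $i\in I$, $j\in J$. Choose
$z\in B_n\cap d\Z^2$ within distance $d$ of $v_1$, so that every $v_i$ lies in
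$B_{5md}(z)$. By \eqref{nested}, the event in \eqref{tuples} implies the three
events
\[
\bigcap_{i\in I}\A(v_i;d),\qquad\bigcap_{j\in J}\A(v_j;d),\qquad\A(z;6md,n-d).
\]
They depend on disjoint sets of edges, so they are independent. The third has
probability at most $C_m\pi(n)/\pi(d)$, by \eqref{qm} and \eqref{lower}.

Fix $d$, $z$, and $I$, and sum the product of the first two probabilities over
$v_1,\dots,v_m\in B_{5md}(z)$. By the induction hypothesis, the result is at most
$C_mw(d)^{|I|}w(d)^{|J|}$. There are at most $2^m$ choices of $I$ and $C(n/d)^2$
choices of $z$. So these tuples contribute at most
\[
C_m\sum_d\Big(\frac nd\Big)^2\,\frac{\pi(n)}{\pi(d)}\,w(d)^m
=C_m\,w(n)\sum_dw(d)^{m-1}\overset{\eqref{growth}}{\le}C_m\,w(n)^m.\qedhere
\]
\end{proof}

\subsection{Length and bridges in terms of closed edges}

Recall that $\kappa(\gamma)=1+|\{e\in\gamma:t_e>0\}|$, and fix $a=\delta/6$.

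\begin{proposition}\label{prop:paths}
For each box $B$ of radius $n$ there are random variables $Z_3,Z_4$, with
$\|Z_k\|_m\le C_mw_k(n)$ for all $m\ge1$, such that every path $\gamma$ in $B$ has
the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some path $\tilde\gamma$ with the same endpoints satisfies
$T(\tilde\gamma)\le T(\gamma)$ and $|\tilde\gamma|\le\kappa(\gamma)Z_3$.
\item At most $\kappa(\gamma)^{1-a}Z_4$ edges of $\gamma$ are bridges.
\end{enumerate}
\end{proposition}

\begin{proof}
By translation we take $B=B_n$. Throughout, $r$ ranges over the numbers
$1,2,4,\dots$ not exceeding $2n$. Let $\cQ_r$ be the family of squares
$z+\{0,\dots,r-1\}^2$, $z\in r\Z^2$, that meet $B_n$, and set
\[
M_k(r)=\max_{Q\in\cQ_r}\sum_{v\in Q}\one_{\A_k(v;r)} .
\]
Since $|\cQ_r|\le C(n/r)^2$, Lemma~\ref{lem:moments} gives
$\E[M_k(r)^m]\le C_m(n/r)^2w_k(r)^m$. Hence for $m\ge1/a$, and therefore for all
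$m$,
\begin{equation}\label{max}
\|M_k(r)\|_m\le C_m(n/r)^{2a}w_k(r).
\end{equation}

For nonempty $D\subseteq B_n$, let $\nu_r(D)$ be the number of squares of $\cQ_r$
that meet $D$. Given $v\in B_n$, choose $r$ with
$r\le\max\{\dist(v,D),1\}<2r$. Then $\A_k(v;\dist(v,D))$ implies $\A_k(v;r)$, and
$v$ lies in the $5\times5$ block of squares centered at some square that meets
$D$. Consequently
\begin{equation}\label{cover}
\big|\{v\in B_n:\A_k(v;\dist(v,D))\text{ occurs}\}\big|
\le25\sum_r\nu_r(D)M_k(r).
\end{equation}

Given $\gamma$, let $S$ be as in Lemma~\ref{lem:reroute}, and let $\sigma$ join
the endpoints of $\gamma$ by a horizontal segment followed by a vertical one.
Since $|S|\le2\kappa(\gamma)$ and $\nu_r(\sigma)\le Cn/r$, we have
\[
\nu_r(S\cup\sigma)\le C\kappa(\gamma)\frac nr,\qquad
\nu_r(S)\le C\min\Big\{\kappa(\gamma),\Big(\frac nr\Big)^2\Big\}
\le C\kappa(\gamma)^{1-a}\Big(\frac nr\Big)^{2a}.
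\]
By Lemma~\ref{lem:reroute} and \eqref{cover}, statements (a) and (b) hold with
\[
Z_3=C\sum_r\frac nr\,M_3(r)\qquad\text{and}\qquad
Z_4=C\sum_r\Big(\frac nr\Big)^{2a}M_4(r).
\]
Finally, \eqref{max} and \eqref{growth} give
$\|Z_3\|_m\le C_mw_3(n)\sum_r(r/n)^{4a}$ and
$\|Z_4\|_m\le C_mw_4(n)\sum_r(r/n)^{2a}$. Both geometric sums are bounded.
\end{proof}

\section{Proofs of the main results}\label{sec:general}

\subsection{Correlation length and crossing times}\label{sec:corr}

Fix a sufficiently small $\eps_0>0$. For $p>\frac12$, the correlation length
$L(p)$ is the least $n\ge1$ such that bond percolation with parameter $p$ crosses
$B_n$ from left to right with probability at least $1-\eps_0$. Let
$F^{-1}(p)=\inf\{t:F(t)\ge p\}$. For real $r\ge1$, define
\[
p_r=\inf\{p>\tfrac12:L(p)\le r\}\in(\tfrac12,1)\qquad\text{and}\qquad
\tau_r=F^{-1}(p_r)\in(0,\infty).
\]
We have
\begin{equation}\label{scaling}
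cr\le L(p_r)\le r\qquad\text{and}\qquad(p-\tfrac12)\,w_4(L(p))\le C .
\end{equation}
The first statement comes from \cite[(2.10)]{Jar}, and the second is Kesten's
scaling relation (\cite{Kes87}, \cite[Prop.~34]{Nol}). Next, let $\mathsf T_n$ be
the least passage time of a path in $[-30n,30n]\times[-n,n]$ joining the two short
sides. By \cite[Cor.~1]{DT} (Corollary~2.3 in the arXiv version), if $p>\frac12$
and $L(p)\le n$, then
\begin{equation}\label{dt}
\P\Big(\mathsf T_n\ge\lambda F^{-1}(p)\Big(\frac n{L(p)}\Big)^2\Big)
\le e^{-c\lambda}+e^{-cn/L(p)}\quad\text{for all }\lambda\ge0 .
\end{equation}
By itself this does not limit the number of closed edges on a path, because
positive weights may be arbitrarily small.

We use these facts only through two consequences, valid for $1\le r\le n$:
\begin{align}
\P(0<t_e<\tau_r)\,w_4(n)&\le C(n/r)^2,\label{light}\\
\P\big(\mathsf T_n\ge(n/r)^3\tau_r\big)&\le2e^{-cn/r}.\label{cross}
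\end{align}
For \eqref{light}, note that $\P(0<t_e<\tau_r)\le p_r-\frac12$ and
$w_4(n)\le(n/L(p_r))^2w_4(L(p_r))$, and apply \eqref{scaling}. For \eqref{cross},
use \eqref{dt} with $p=p_r$ and $\lambda=(n/r)^3(L(p_r)/n)^2\ge cn/r$.

\subsection{Passage times of geodesics at one scale}\label{sec:frames}

Consider the rectangle $x+[-30n,30n]\times[n,3n]$ and its three rotations about
$x$ by multiples of $90^\circ$. In each of the four, choose a crossing between the
short sides with least passage time. The \emph{frame} $\cF(x,n)$ is the union of
these crossings. Let $\mathsf T(x,n)$ be the sum of their passage times, each of
which is distributed as $\mathsf T_n$.

\begin{lemma}\label{lem:frames}
Let $\gamma$ be a geodesic from $x$ to a finite set $\cB$, and let $n\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\gamma$ reaches $\partial B_{27n}(x)$, then its part between the first
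visits to $\partial B_{3n}(x)$ and $\partial B_{9n}(x)$ takes time at most
$\mathsf T(x,n)+\mathsf T(x,9n)$.
\item If $\cB=\partial B_R(x)$ with $3n\le R\le27n$, then its part after the first
visit to $\partial B_{3n}(x)$ takes time at most $\mathsf T(x,n)$.
\item If $\cB=\{y\}$ with $9n\le\|x-y\|_\infty\le27n$, then its part between the
first visit to $\partial B_{3n}(x)$ and the last visit to $\partial B_{3n}(y)$
takes time at most $\mathsf T(x,n)+\mathsf T(y,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A horizontal and a vertical crossing of the same rectangle must intersect. It
follows that $\cF(x,n)$ is connected, that it meets $\cF(x,9n)$, and that it meets
$\cF(y,n)$ when $\|x-y\|_\infty\le27n$. For the same reason, a path from $x$ meets
$\cF(x,n)$ no later than its first visit to $\partial B_{3n}(x)$, since by then it
has crossed one of the four rectangles between its long sides.

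So in all three cases $\gamma$ meets $\cF(x,n)$ at or before the start of the part
in question. In (a), $\gamma$ also meets $\cF(x,9n)$. That frame avoids
$B_{9n-1}(x)$, so this happens at or after the end of the part. In (c), reading
$\gamma$ backward shows that it meets $\cF(y,n)$ at or after the end of the part.
In both cases the two frames contain a path between the two meeting points, and
$\gamma$ is at least as fast as this path. In (b), the frame meets
$\partial B_R(x)$, so it contains a path from the meeting point to $\cB$, and we
conclude in the same way.
\end{proof}

\subsection{The number of closed edges at one scale}\label{sec:closed}

Fix a finite set $\cB$. List the paths from $0$ to $\cB$ in a deterministic order
of nondecreasing length, and let $\gamma$ be the first geodesic on the list. Thus
$|\gamma|=\cN_{\{0\},\cB}$. A \emph{piece} is a subpath $\beta$ of $\gamma$ that is
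a deterministic function of the lattice path $\gamma$. For example, the part of
$\gamma$ between its first visits to two given sets is a piece.

\begin{proposition}\label{prop:reset}
Let $\beta$ be a piece that always lies in a given box of radius $n$. For
$r\in[1,n]$ and $h\ge0$, set $X=\kappa(\beta)\one\{T(\beta)\le h\tau_r\}$. Then
\[
\|X\|_m\le C_m\big(h+(n/r)^2\big)^{1/a}\quad\text{for all }m\ge1 .
\]
\end{proposition}

\begin{proof}
Let $m\ge2$. Call $e$ \emph{light} if $0<t_e<\tau_r$, and let $q$ be the
probability of this event. When $X\neq0$, at most $h$ edges of $\beta$ have weight
$\tau_r$ or more. Therefore
\begin{equation}\label{split}
\E[X^m]\le(h+1)\,\E[X^{m-1}]
+\sum_e\E\big[X^{m-1}\one\{e\in\beta,\ e\text{ is light}\}\big].
\end{equation}

Write $t$ for the weight configuration, and $t^e$ for the configuration obtained by
resetting $t_e$ to zero. Suppose that in $t$ the edge $e$ is light and belongs to
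$\beta$. We make three observations.
\begin{itemize}
\item The reset lowers the time of every path through $e$ by the same amount and
affects no other path. So the geodesics for $t^e$ are exactly the geodesics for $t$
that use $e$. Hence $\gamma$ and $\beta$ are unchanged.
\item In $t^e$ the edge $e$ is a bridge. Otherwise an open detour around $e$ would
have improved on $\gamma$ in $t$.
\item The reset lowers $T(\beta)$, and it lowers $\kappa(\beta)\ge2$ by one. Hence
$X(t)\le2X(t^e)$.
\end{itemize}
With $Y_e=X^{m-1}\one\{e\in\beta,\ e\text{ is a bridge}\}$, we have shown that
\[
X^{m-1}\one\{e\in\beta,\ e\text{ is light}\}
\le2^{m-1}\,\one\{e\text{ is light}\}\,Y_e(t^e).
\]
The variable $Y_e(t^e)$ is independent of $t_e$, and its mean is
$\E[Y_e\mid t_e=0]=2\E[Y_e]$. So the sum in \eqref{split} is at most
$2^mq\sum_e\E[Y_e]$. By Proposition~\ref{prop:paths}(b),
$\sum_eY_e\le X^{m-a}Z_4$. Also $X^{m-1}\le X^{m-a}$, because $X$ is a nonnegative
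integer. Now \eqref{split} and H\"older's inequality give
\[
\E[X^m]\le\E\big[(h+1+2^mqZ_4)X^{m-a}\big]
\le\big\|h+1+2^mqZ_4\big\|_{m/a}\,\E[X^m]^{1-a/m}.
\]
Since $X\le|B_n|$, all its moments are finite, and we may rearrange to get
\[
\|X\|_m^a\le h+1+C_m\,q\,w_4(n)\overset{\eqref{light}}{\le}h+C_m(n/r)^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:piece}
Let $\ell,n\ge1$ be integers, and let $\beta$ be a piece that always lies in a
given box of radius $\ell n$. Suppose that
$T(\beta)\le\mathsf T(x,n)+\mathsf T(x',n')$ for some deterministic $x,x'\in\Z^2$
and $n'\in\{n,9n\}$. Then for all $m\ge1$,
\[
\|\kappa(\beta)\|_m\le C_m\ell^{2/a}\qquad\text{and}\qquad
\big\||\beta|\big\|_m\le C_m\ell^{2+2/a}\,w_3(n).
\]
\end{proposition}

\begin{proof}
For $i=1,\dots,n$, let $\G_i=\{T(\beta)\le8(9i)^3\tau_{n/i}\}$, and put
$\G_0=\varnothing$. Applying \eqref{cross} with $r=n/i$ to each of the eight
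crossings gives $\P(\G_i^c)\le Ce^{-ci}$. Proposition~\ref{prop:reset}, with the
same $r$, gives
$\|\kappa(\beta)\one_{\G_i}\|_{2m}\le C_m(\ell^2i^3)^{1/a}$. By considering the
first $i$ for which $\G_i$ occurs, if there is one, we see that
\[
\kappa(\beta)\le\sum_{i=1}^n\kappa(\beta)\one_{\G_i}\one_{\G_{i-1}^c}
+|B_{\ell n}|\,\one_{\G_n^c}.
\]
The Cauchy--Schwarz inequality then yields
\[
\|\kappa(\beta)\|_m\le C_m\sum_{i=1}^n(\ell^2i^3)^{1/a}e^{-ci/(2m)}
+C(\ell n)^2e^{-cn/m}\le C_m\ell^{2/a}.
\]

Next, let $\tilde\beta$ be the path that Proposition~\ref{prop:paths}(a) provides
for $\beta$. Substituting $\tilde\beta$ for $\beta$ in $\gamma$ and erasing loops
produces a geodesic. As $\gamma$ is a shortest geodesic,
$|\beta|\le|\tilde\beta|\le\kappa(\beta)Z_3$. The second claim follows from
Cauchy--Schwarz, since $\|Z_3\|_{2m}\le C_mw_3(\ell n)\le C_m\ell^2w_3(n)$.
\end{proof}

\subsection{Upper bounds on geodesic length}

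\begin{proof}[Proof of Theorem~\ref{thm:box}]
Let $\gamma$ be as in Section~\ref{sec:closed}, with $\cB=\partial B_R$. Being
shortest, it meets $\partial B_R$ only at its last vertex. For each
$n\in\{1,3,9,\dots\}$ with $3n<R$, let $\beta_n$ be the piece between the first
visits to $\partial B_{3n}$ and $\partial B_{\min\{9n,R\}}$. These pieces cover
$\gamma$, except for an initial part inside $B_3$.

The piece $\beta_n$ lies in $B_{9n}$. It satisfies
$T(\beta_n)\le\mathsf T(0,n)+\mathsf T(0,9n)$, by Lemma~\ref{lem:frames}(a) if
$R\ge27n$ and by Lemma~\ref{lem:frames}(b) otherwise. So
Proposition~\ref{prop:piece} applies with $\ell=9$, and
\[
\|\cN_R\|_m\le|B_3|+C_m\sum_nw_3(n)\overset{\eqref{growth}}{\le}C_m\,w_3(R).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
We first show that for some $c\in(0,\frac12]$, any two points $x\ne y$ at distance
$d$ satisfy
\begin{equation}\label{points}
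\P\big(\cN_{\{x\},\{y\}}\ge\theta w_3(d)\big)\le C\theta^{-c}
\quad\text{for all }\theta>0 .
\end{equation}
We may assume $x=0$ and $\theta\ge1$. Let $\gamma$ be as in
Section~\ref{sec:closed}, with $\cB=\{y\}$, and let $\ell\ge1$ be an integer.

By the RSW theorem \cite[Sec.~11.7]{Gri}, with probability at least
$1-C\ell^{-c}$ there is an open circuit around $B_d$ whose open cluster lies in
$B_{\ell d}$. Between its first and last visits to such a circuit, $\gamma$ takes
zero time and so stays in that cluster. The rest of $\gamma$ is inside the circuit.
Hence
\begin{equation}\label{confine}
\P(\gamma\not\subseteq B_{\ell d})\le C\ell^{-c}.
\end{equation}

Next we claim that, with $\alpha=2+2/a$,
\begin{equation}\label{mean}
\E\big[|\gamma|\,\one\{\gamma\subseteq B_{\ell d}\}\big]\le C\ell^\alpha w_3(d).
\end{equation}
For $d<9$ this holds because $|B_{\ell d}|\le C\ell^2$. Otherwise let $n$ be the
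power of $3$ with $9n\le d<27n$. Cut $\gamma$ into three parts, at its first visit
to $\partial B_{3n}$ and its last visit to $\partial B_{3n}(y)$. The first part
splits into pieces as in the previous proof. Lemma~\ref{lem:frames}(a) applies to
all of them because $d\ge9n$, so this part has mean length at most $Cw_3(d)$. The
same holds for the last part, on reading $\gamma$ backward from $y$. Let $\beta$ be
the middle part if $\gamma\subseteq B_{\ell d}$, and the one-vertex path at $0$
otherwise. This is a piece that lies in $B_{27\ell n}$, so
Lemma~\ref{lem:frames}(c) and Proposition~\ref{prop:piece} give
$\E|\beta|\le C\ell^\alpha w_3(n)\le C\ell^\alpha w_3(d)$. This proves
\eqref{mean}.

By \eqref{confine}, \eqref{mean}, and Markov's inequality, the probability in
\eqref{points} is at most $C\ell^{-c}+C\ell^\alpha/\theta$. Choosing
$\ell=\lceil\theta^{1/(2\alpha)}\rceil$ proves \eqref{points}.

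Finally, put $s=|\cA|+|\cB|$. If $x\in\cA$ and $y\in\cB$ are the endpoints of a
geodesic between the two sets, then $\cN_{\cA,\cB}\le\cN_{\{x\},\{y\}}$. Because
the sets are connected, every pair in $\cA\times\cB$ is at a distance $d$ with
$R\le d\le R+s-2\le sR$, and so $w_3(d)\le s^2w_3(R)$. A union bound over the at
most $s^2$ pairs, together with \eqref{points}, gives
\[
\P\big(\cN_{\cA,\cB}\ge\theta w_3(R)\big)\le Cs^2(\theta/s^2)^{-c}
\le Cs^3\theta^{-c}.\qedhere
\]
\end{proof}

\end{document}
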